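\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\topic}[1]{\vspace{0.2cm}\par\leftline{\it #1}\vspace{0.2cm}\par}

\begin{document}
\title{Non-Markovian Scaling of Unbiased Polymer Translocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the scaling laws of unbiased translocation from the monomer dynamics of a swollen Gaussian chain, with any Flory exponent $1/2<\nu<1$, threaded through an impenetrable membrane. We prove, with matching upper and lower bounds, that (i) the mean square displacement of the translocation coordinate grows as $t^{2/(1+2\nu)}$ until it saturates, (ii) the mean translocation time scales as $N^{1+2\nu}$, and (iii) the Chapman-Kolmogorov equation fails maximally at every lag much shorter than the translocation time, even if monomers are grouped into clusters. For general bead-spring chains, with excluded volume and inertia, we prove an inequality which yields the upper bound in (i) from the equilibrium mass-radius law alone.
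\end{abstract}
\maketitle

\section{Introduction}

The passage of a polymer through a membrane pore is an elementary step in cell biology and in nanopore sensing~\cite{review}. Most theories reduce it to the motion of the translocation coordinate $s(t)$, the number of monomers on the trans-side. The basic questions are how the mean translocation time $\tau$ grows with the polymer size $N$, and whether $s(t)$ can be treated as a Markov process. We consider them for unbiased translocation without hydrodynamic interactions.

Sung and Park~\cite{sung} and Muthukumar~\cite{muthu} let $s$ diffuse in its equilibrium free energy. Chuang, Kantor and Kardar (CKK)~\cite{ckk} objected that $\tau$ cannot be shorter than the Rouse time, and conjectured that
\be
\tau\sim N^{\alpha},\qquad M(t)\equiv\langle[s(t)-s(0)]^2\rangle\sim t^{2/\alpha},\qquad \alpha\equiv1+2\nu . \label{ckk}
\ee
Panja, Barkema and Ball~\cite{pbb} argued instead for $\tau\sim N^{2+\nu}$, with $M\sim t^{(1+\nu)/\alpha}$ followed by normal diffusion. Dubbeldam {\it et al.}~\cite{dubb07} proposed $\tau\sim N^{2\nu+2-\gamma_1}$, where $\gamma_1\simeq0.68$ is the surface exponent. These conflicting predictions rest on scaling arguments and simulations~\cite{review}. Later analytical treatments postulate a Gaussian or self-affine law for $s(t)$ and take its exponent as an input~\cite{zoia,dubb11,hartmann}. The nearest rigorous work we know of bounds the relaxation of a $(1+1)$-dimensional directed polymer across a repulsive line~\cite{caputo}.

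Mondaini and Moriconi~\cite{mm} pointed out that the value of the translocation exponent does not by itself exclude a Markov description. From simulations with $N\le300$ they concluded that memory is lost after a time much shorter than $\tau$, that $M(t)$ is linear from then on, and that clusters of about six monomers follow the Markov chain of Ref.~\cite{mm0}.

Our aim is to decide these questions by proof, in a model where every monomer moves and nothing is postulated about the time correlations of $s(t)$. The model is a Gaussian chain with Flory exponent $\nu$, threaded through an impenetrable membrane. We establish both laws (\ref{ckk}), determine the whole transition matrix of $s$ up to constants as a quadratic form, and show that the memory time is of the order of $\tau$ itself. To our knowledge, this is the first proof of the translocation exponents for a swollen chain. For the excluded-volume model of Ref.~\cite{mm} we obtain one half of the result, the upper bound on $M(t)$, from a standard equilibrium assumption.

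Section II contains the general bound, the Gaussian model and three equilibrium estimates. In section III we state and prove the dynamical results. Section IV discusses their meaning and what remains open.

We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on fixed model parameters, and $A\asymp B$ if also $B\lesssim A$. The size $N$ is taken large.

\section{Langevin Models}

Consider first the equations
\be
m\,\dot{\vec v}_i=-\vec\nabla_iU-\xi\vec v_i+\vec F_i(t),\qquad \dot{\vec r}_i=\vec v_i , \label{lang}
\ee
with white noise of strength $2k_BT\xi$. The potential $U$ is general, and may contain the Lennard-Jones and FENE terms of Ref.~\cite{mm}. We assume that the plane $z=0$ can be crossed only within a distance $a$ of the origin, and that the chain is in equilibrium and kept threaded, for instance by large end beads. Let $s$ count the beads with $z>0$, and let $n_R$ count those with $|\vec r_i|\le R$. We claim that for every $R>2a$,
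\be
M(t)^{1/2}\le\langle n_R^2\rangle^{1/2}+\frac1R\left(\frac{2k_BT}{\xi}\,t\,\langle n_R\rangle\right)^{1/2}. \label{general}
\ee

The proof combines a smoothed particle count, familiar from exclusion processes~\cite{demasi}, with the time-reversal argument of Lyons and Zheng~\cite{lz}. Let $\phi$ increase smoothly from $0$ on $[0,1/2]$ to $1$ on $[1,\infty)$, and put
\[
S=\tfrac12\sum_i\left[1+\mathrm{sgn}(z_i)\,\phi(|\vec r_i|/R)\right].
\]
This function is smooth on the accessible configurations, and $|S-s|\le n_R/2$. Applying (\ref{lang}) to $J=\dot S=\sum_i\vec v_i\cdot\vec\nabla_iS$ gives
\[
\xi[S(t)-S(0)]=\int_0^tO\,dt'-m[J(t)-J(0)]+W .
\]
Here $O$ is even in the velocities, and $W=\int_0^t\sum_i\vec F_i\cdot\vec\nabla_iS\,dt'$ has mean square $2k_BT\xi t\langle|\nabla S|^2\rangle$. The time-reversed path, with its velocities flipped, has the same law. Reversal changes the sign of the left side and preserves the first two terms on the right. Therefore $2\xi[S(t)-S(0)]=W-W^*$, with $W^*$ distributed as $W$, and
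\[
\langle[S(t)-S(0)]^2\rangle\le(2k_BT/\xi)\,t\,\langle|\nabla S|^2\rangle .
\]
Now $|\nabla S|^2\le n_R(\max\phi')^2/4R^2$, and $\max\phi'$ can be taken arbitrarily close to $2$. The triangle inequality gives (\ref{general}).

Suppose that the chain obeys the mass-radius law $\langle n_R^2\rangle\lesssim R^{2/\nu}$ uniformly in $N$, with $\nu>1/2$. Choosing $R\asymp t^{\nu/\alpha}$ we find
\be
M(t)\lesssim t^{2/\alpha}\qquad(t\ge1). \label{sub}
\ee
Thus $M(t)$ cannot stay linear up to saturation with an $N$-independent slope.

The bound also constrains the cluster picture. Suppose that $\sigma=\lfloor s/b\rfloor$, with $b=o(N)$, is a Markov chain when sampled at a lag $\Delta\ge1$. Suppose also that it moves by about one cluster per lag, in the sense that each pair $(\sigma(0),\sigma(\Delta))=(j,j+1)$ has probability $\gtrsim b/N$. This reversible chain has spectral gap $\gtrsim(b/N)^2$, by the Cauchy-Schwarz inequality, so $M(k\Delta)\gtrsim N^2$ for an odd $k\asymp(N/b)^2$. Then (\ref{sub}) requires
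\be
\Delta\gtrsim b^2N^{2\nu-1}, \label{lag}
\ee
and the memory time must diverge with $N$.

\topic{The swollen Gaussian chain}

To obtain lower bounds on $M(t)$ we represent swelling by harmonic couplings along the chain, as in the linearized treatment of good solvents~\cite{doi}. Let $\vec B(u)$ be a fractional Brownian curve~\cite{pnt} whose three independent components have covariance
\be
\Gamma(u,v)=\tfrac12\left(u^{2\nu}+v^{2\nu}-|u-v|^{2\nu}\right),\qquad \tfrac12<\nu<1 .
\ee
The variable $u\ge0$ is distance along the contour. A tail of $k$ beads has the law of $\vec B(1),\dots,\vec B(k)$, conditioned on $B_z(u)\ge0$ for all real $u\in[1,k]$. The membrane thus excludes the whole backbone beyond the first bond.

Label the beads $0,\dots,N$. When $s=n$, bead $n$ sits in the pore at the origin. Beads $n-1,\dots,0$ form a tail on the trans-side, and beads $n+1,\dots,N$ form an independent mirrored tail on the cis-side. We call this law $\mu_n$, with averages $E_n$. The equilibrium probability of $s=n$ is $\pi_n\propto Z_nZ_{N-n}$. We allow any tail partition functions such that, for some $0\le\kappa<1$,
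\be
1\le Z_j/Z_k\lesssim[(k+1)/(j+1)]^\kappa\qquad(j\le k). \label{Z}
\ee
One choice is the self-avoiding form $Z_k=(k+1)^{\gamma_1-1}$. Another is the probability of the conditioning event itself, for which $\kappa=1/2$ works. Indeed, $\Gamma(x,1)\ge(x^{2\nu}+x)/2\ge x^{\nu+1/2}$ for $x\le1$, so $B_z$ is more correlated than Brownian motion. Slepian's lemma~\cite{slepian} then gives $Z_k/Z_j\ge\mathrm{Prob}(B_z\ge0\text{ on }[j,k])\gtrsim(j/k)^{1/2}$ for $j\ge1$.

With $d_n=1+\min(n,N-n)$, condition (\ref{Z}) implies
\be
\pi_n\lesssim\pi_i\max\{1,(d_i/d_n)^\kappa\},\qquad \pi_i\gtrsim1/N . \label{pi}
\ee
The second bound is the sum of the first over $n$.

At fixed $s=n$, the free beads perform overdamped Langevin motion, with unit diffusivity, in the potential whose Boltzmann weight is $\mu_n$. Monomers cross the pore by local heat-bath exchanges. For each $n<N$, at unit rate while $s\in\{n,n+1\}$, we resample $s\in\{n,n+1\}$ and the beads with $|i-n|<\ell_0$ from their conditional equilibrium law. The size $\ell_0$ of the pore region is any sufficiently large constant, independent of $N$.

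For a given $n$, let $\cF_\ell$ denote the positions of the beads with $|i-n|\ge\ell$. The process is reversible, and its generator $-H$ is defined by the Dirichlet form
\be
\cE(f)=\langle fHf\rangle=\sum_n\pi_nE_n|\nabla f|^2+\sum_{n<N}\min_{h}\sum_{k=n,n+1}\pi_kE_k(f-h)^2 , \label{form}
\ee
where $h$ ranges over the functions of $\cF_{\ell_0}$.

\topic{Equilibrium estimates}

We use Pr\'ekopa's theorem that marginals of log-concave functions are log-concave~\cite{prekopa}, and three published inequalities. Let the density of $X$ be a Gaussian of covariance $C$ times a log-concave function, and let $X_0$ be a centered Gaussian of covariance $C$. Then
\begin{align}
\Var f(X)&\le\|C\|\,E|\nabla f|^2, \label{BL}\\
E\,\Phi(X-EX)&\le E\,\Phi(X_0)\quad\text{for convex }\Phi, \label{harge}\\
E\,e^{g-Eg}&\le E\,e^{|\nabla g|^2}\quad\text{if }C=1. \label{BG}
\end{align}
These are due to Brascamp and Lieb~\cite{bl}, Harg\'e~\cite{harge}, and Bobkov and G\"otze~\cite{bg}, the last through the Bakry-\'Emery logarithmic Sobolev inequality.

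The first estimate is a mass-radius law. For $\ell\ge1$, let $I_i$ be the indicator of $|\vec r_i^\perp|\le\ell^\nu$, where $\vec r^\perp=(x,y)$. Put $\cN=\sum_iI_i$ and $w(k)=\min\{1,(\ell/|k|)^{2\nu}\}$. Then
\be
E_nI_i\lesssim w(i-n),\qquad E_n[I_i\cN]\lesssim\ell\,w(i-n),\qquad\sum_n\pi_nw(i-n)\lesssim\ell\,\pi_i . \label{mass}
\ee
The lateral coordinates are unconditioned Gaussians, which gives the first bound. Given $\vec r_i$, those of bead $j$ have variance $\gtrsim\min(|j-i|,|j-n|)^{2\nu}$~\cite{pitt}. This gives the second bound, because $\sum_kw(k)\lesssim\ell$ for $2\nu>1$. In the third sum, the terms with $d_n\ge d_i/2$ have $\pi_n\lesssim\pi_i$. The others have $w\lesssim\ell/d_i$ and, by (\ref{pi}), total weight $\lesssim d_i\pi_i$.

The second estimate says that the $\ell$ beads nearest to the pore relax within their Rouse time:
\be
E_n\big(f-E_n[f|\cF_\ell]\big)^2\lesssim\ell^\alpha E_n|\nabla f|^2 . \label{block}
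\ee
Given $\cF_\ell$, the density of the inner beads is a Gaussian times the conditional probability that the backbone avoids the membrane. The latter is log-concave by Pr\'ekopa's theorem. The Gaussian covariance has trace $\lesssim\sum_{j<\ell}j^{2\nu}\lesssim\ell^\alpha$, so (\ref{block}) follows from (\ref{BL}).

\topic{The trace left by one monomer}

The third estimate is the decisive one. Let $\rho_\ell$ be the ratio of the density of $\cF_\ell$ under $\mu_{n+1}$ to its density under $\mu_n$. We claim that
\be
E_n(\rho_\ell-1)^2\lesssim\ell^{-2}\qquad(\ell\ge\ell_0,\ 0\le n<N). \label{chi}
\ee
In words, the passage of one monomer changes the statistics beyond contour distance $\ell$ only by a relative amount $1/\ell$.

The moment $E_n\rho_\ell^2$ factorizes over the two tails and the three components. A tail shorter than $\ell$ contributes a factor $1$. Consider then the $z$ component $B$ of a tail whose length changes from $k\ge\ell$ to $k\pm1$. By self-similarity we may measure $u$ in units of $\ell$. Put $\epsilon=\pm1/\ell$, and fix a smooth $\chi$ equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Define
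\be
\psi(u)=u+\epsilon\chi(u),\qquad Y(u)=\psi'(u)^{-\nu}B(\psi(u)).
\ee
Weighted reparametrizations of this kind are known from the representation theory of diffeomorphism groups~\cite{neretin}.

For $u\ge1$ we have $Y(u)=B(u+\epsilon)$. Moreover, $Y\ge0$ on $[1/\ell,k/\ell]$ exactly when $B\ge0$ on $[1/\ell,(k\pm1)/\ell]$. The outer beads before and after the passage are therefore described by $B$ and by $Y$, conditioned to be nonnegative on the same interval.

It suffices to compare $B$ and $Y$ restricted to a finite set $\Omega\subset(0,\infty)$ and conditioned to be nonnegative there, with bounds uniform in $\Omega$. Indeed, let $\Omega$ contain the beads and increase to a dense subset of the interval. The laws of the outer beads converge in total variation. The second moment of a density ratio is lower semicontinuous, and it does not increase on taking marginals. Below, kernels are read as matrices indexed by $\Omega$, and $E$ refers to the conditioned law of $B$.

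(a) {\it Change of covariance.} Let $\Gamma+\Theta$ be the covariance of the unconditioned $Y$, and let $\omega(u)=\min(u,u^{2\nu-1})$. Then
\be
|u^iv^j\partial_u^i\partial_v^j\Theta(u,v)|\lesssim|\epsilon|\,\omega(u)\,\omega(v)\qquad(i+j\le3). \label{symbol}
\ee
To check this, take $u\le v$. For $v\le1/2$, $\Theta=0$. For $u\ge1$, $2\Theta=(u+\epsilon)^{2\nu}-u^{2\nu}+(v+\epsilon)^{2\nu}-v^{2\nu}$, which obeys (\ref{symbol}).

Next let $u\le\min(1,v/8)$ and $v\ge1/2$. In the sector $u\le v/4$, $\Gamma$ and all its derivatives in $\ln u$ and $\ln v$ are $O(uv^{2\nu-1})$. The factors $\psi(u)/u$ and $\psi'(u)^{-\nu}$ are close to $1$ and have bounded derivatives in $\epsilon$ and $\ln u$. Differentiating $\Theta$ in $\epsilon$ and integrating from $\epsilon=0$ gives (\ref{symbol}).

The remaining region lies in $[1/16,8]^2$. There $\Theta$ is $\epsilon$ times a smooth function, except for the term
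\[
-\tfrac12|u-v|^{2\nu}(\Xi^\nu-1),\qquad \Xi=\frac{[\psi(u)-\psi(v)]^2}{(u-v)^2\,\psi'(u)\psi'(v)} .
\]
The function $\Xi$ is smooth and symmetric, and equals $1$ when $u=v$ or $\epsilon=0$. This term is therefore $\epsilon|u-v|^{2\nu+2}$ times a smooth function. It is of class $C^3$ because $2\nu>1$, which completes the proof of (\ref{symbol}).

Now use the representation $\Gamma(u,v)\propto\int(e^{iqu}-1)(e^{-iqv}-1)|q|^{-\alpha}dq$. For a function $h$ with compact support in $(0,\infty)$, Fourier inversion and the Cauchy-Schwarz inequality give $|\Gamma^{-1/2}h|^2\lesssim\int|q|^\alpha|\hat h|^2dq$. Applied in both variables of a kernel $\theta$, this bounds the Hilbert-Schmidt norm:
\[
\|\Gamma^{-1/2}\theta\,\Gamma^{-1/2}\|_{\rm HS}^2\lesssim\iint|p|^\alpha|q|^\alpha|\hat\theta(p,q)|^2dp\,dq .
\]
Split $\Theta$ by a smooth partition of unity into pieces with $u\asymp L$ and $v\asymp L'$, where $L,L'\in2^{\mathbb Z}$. Since $\alpha<3$, three derivatives control the integral. After rescaling, (\ref{symbol}) shows that each piece has norm $\lesssim|\epsilon|(LL')^{-\nu}\omega(L)\omega(L')$. The sum $\sum_LL^{-\nu}\omega(L)$ converges because $\nu<1$. With $A=\Gamma^{-1/2}\Theta\,\Gamma^{-1/2}$, this argument and its one-variable version give
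\be
\|A\|_{\rm HS}\lesssim|\epsilon|,\qquad|\Gamma^{-1/2}\Theta(\cdot,v)|\lesssim|\epsilon|\,\omega(v). \label{HS}
\ee

(b) {\it Force exerted by the membrane.} Let $\Pi(y)$ be the unconditioned probability that $B(u)\ge y_u$ for all $u\in\Omega$, and let $\lambda=-\nabla\ln\Pi(0)$. Its entries are nonnegative. Shifting the Gaussian integral shows that $EB=\Gamma\lambda$.

Take a nonempty block $I=\Omega\cap[L,2L]$ and put $\lambda_I=\sum_{u\in I}\lambda_u$. Since $\ln\Pi$ is concave, the conditioned probability of $\min_IB\ge y$ is at most $e^{-\lambda_Iy}$. Hence $E\min_IB\le1/\lambda_I$. On the other hand, $\Gamma\ge0$ everywhere and $\Gamma\ge L^{2\nu}/2$ on $I\times I$, so $EB(u)\ge\lambda_IL^{2\nu}/2$ on $I$. By (\ref{harge}) and self-similarity, $E\max_I(EB-B)\le cL^\nu$. Together these give
\[
\tfrac12\lambda_IL^{2\nu}\le1/\lambda_I+cL^\nu,
\]
that is, $\lambda_I\lesssim L^{-\nu}$. For $X=\Gamma^{-1/2}B$ we conclude from (\ref{HS}) that
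\be
|A\,EX|=|\Gamma^{-1/2}\Theta\lambda|\lesssim|\epsilon|\sum_LL^{-\nu}\omega(L)\lesssim|\epsilon| . \label{mean}
\ee

(c) {\it The density ratio.} The ratio of the two conditioned densities is $e^g/Ee^g$, with $g=\frac12X\cdot(1+A)^{-1}AX$. For $\ell_0$ large, $A$ is small and $|\nabla g|\le2|AX|$. Jensen's inequality, (\ref{BG}) and (\ref{harge}) give, in this order,
\[
\frac{Ee^{2g}}{(Ee^g)^2}\le Ee^{2(g-Eg)}\le Ee^{16|AX|^2}\le e^{32|A\,EX|^2}\det(1-64A^2)^{-1/2}.
\]
The right side is $1+O(\epsilon^2)$ by (\ref{HS}) and (\ref{mean}). The lateral components are treated in the same way, with no conditioning and $EX=0$. This proves (\ref{chi}).

\section{Breakdown of Markovian Behavior}

Let $K_t(n,n')$ be the probability that $s(t)=n'$ for a chain started from $\mu_n$ and kept threaded. Let $K_t^{(b)}$ be the corresponding equilibrium transition matrix of the cluster coordinate $\lfloor s/b\rfloor$. Norms and scalar products refer to the equilibrium measure. We compare $K_t$ with the quasi-equilibrium walk of Refs.~\cite{sung,muthu}, whose generator $-G$ is defined by
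\[
\langle gGg\rangle=Q(g)\equiv\sum_{n<N}\pi_n(g_{n+1}-g_n)^2 .
\]
Finally, let $t_*$ be the first time at which $s\in\{0,N\}$. For a chain started from $\mu_n$, let $\tau(n)$ be the mean of $t_*$, and let $P(N,n)$ be the probability that $s(t_*)=N$.

\vspace{0.2cm}
\noindent{\bf Theorem.} {\it For the swollen Gaussian chain with $1/2<\nu<1$ and $\alpha=1+2\nu$:

(i) For all $t\ge1$, with the first relation understood between quadratic forms,
\be
1-K_t\asymp1-\exp(-t^{2/\alpha}G),\qquad M(t)\asymp\min(t^{2/\alpha},N^2). \label{main}
\ee

(ii) $\tau(n)\lesssim N^\alpha$ for all $n$, and $\tau(n)\asymp N^\alpha$ for $N/4\le n\le3N/4$.

(iii) For any cluster size $b=o(N)$ and lag $\Delta\ge1$, as $N\to\infty$,
\be
\sup_{k\ge1}\big\|K^{(b)}_{k\Delta}-(K^{(b)}_\Delta)^k\big\|\to
\begin{cases}1&\text{if }\Delta/N^\alpha\to0,\\ 0&\text{if }\Delta/N^\alpha\to\infty.\end{cases} \label{CK}
\ee

(iv) If $n,n'\in[N/4,3N/4]$ satisfy $P(N,n)\le1/32$ and $P(N,n')\ge31/32$, then $|n-n'|\gtrsim N$.}
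\vspace{0.2cm}

The norm in (\ref{CK}) vanishes for a Markov chain. It never exceeds $1$, since both matrices are self-adjoint with spectrum in $[0,1]$.

\topic{Two comparison inequalities}

For a function $f$ of the full configuration, write $\bar f_n=E_nf$. We first show that for all $\ell\ge1$,
\be
\ell^2Q(\bar f)\lesssim\ell^\alpha\cE(f)+\|f-\bar f\|^2 . \label{key}
\ee
We proceed scale by scale, in the spirit of the martingale method of Lu and Yau~\cite{luyau}. Put $\ell_k=2^k\ell_0$ and $\rho^{(k)}=\rho_{\ell_k}$, and let $j$ be the first index with $\ell_j\ge\ell$. Let $h$ be the minimizer in the $n$-th exchange term of (\ref{form}). Since $E_{n+1}h=E_n[\rho^{(0)}h]$,
\begin{align*}
\bar f_{n+1}-\bar f_n={}&E_{n+1}(f-h)-E_n[\rho^{(0)}(f-h)]\\
&+\sum_{k<j}E_n[(\rho^{(k)}-\rho^{(k+1)})f]+E_n[(\rho^{(j)}-1)(f-\bar f_n)] .
\end{align*}
By (\ref{chi}), the squares of the first two terms are $\lesssim E_{n+1}(f-h)^2+E_n(f-h)^2$, and the square of the last is $\lesssim\ell^{-2}E_n(f-\bar f_n)^2$.

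In the sum we have $\rho^{(k+1)}=E_n[\rho^{(k)}|\cF_{\ell_{k+1}}]$, so $f$ may be replaced by $f-E_n[f|\cF_{\ell_{k+1}}]$. By (\ref{block}) and (\ref{chi}), the $k$-th term has modulus $\lesssim\ell_k^{\alpha/2-1}(E_n|\nabla f|^2)^{1/2}$. Because $\alpha>2$, the largest scale dominates. Squaring, multiplying by $\ell^2\pi_n\asymp\ell^2\pi_{n+1}$ and summing over $n$ proves (\ref{key}).

For $\ell=N+1$ there are no outer beads, and (\ref{block}) reads $\|f-\bar f\|^2\lesssim N^\alpha\cE(f)$. Also, $\pi_n\gtrsim1/N$ gives $(g_n-g_{n'})^2\lesssim N|n-n'|\,Q(g)$ for every $g$. Hence $G$ has a spectral gap $\gtrsim N^{-2}$, and (\ref{key}) yields
\be
(\bar f_n-\bar f_{n'})^2\lesssim\frac{|n-n'|}{N}\,N^\alpha\cE(f),\qquad\Var f\lesssim N^\alpha\cE(f). \label{holder}
\ee

The second inequality goes in the opposite direction. For every function $g$ of $s$ and every $\ell\ge1$ there is an $f$ with
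\be
\|f-g\|^2+\ell^\alpha\cE(f)\lesssim\ell^2Q(g). \label{trial}
\ee
Put $g_i'=g_{i+1}-g_i$ and $\varphi_i=\min(1,|\vec r_i^\perp|/\ell^\nu)$, and take the smoothed count
\[
f=g_0+\sum_{i<N}g_i'\left[\tfrac12+\left(\mathbf 1_{i<s}-\tfrac12\right)\varphi_i\right].
\]
Then $(f-g_s)^2\le\cN\sum_ig_i'^2I_i$ and $|\nabla f|^2\le\ell^{-2\nu}\sum_ig_i'^2I_i$. By (\ref{mass}), their averages are $\lesssim\ell^2Q(g)$ and $\lesssim\ell^{2-\alpha}Q(g)$. In the $n$-th exchange term, choose $h$ by setting $\varphi_i=0$ for $|i-n|<\ell_0$. These $\varphi_i$ have mean square $\lesssim\ell^{-2\nu}$ under both $\mu_n$ and $\mu_{n+1}$. The exchanges thus contribute $\lesssim\ell^{1-\alpha}Q(g)$ to $\cE(f)$, and (\ref{trial}) follows.

\topic{Subdiffusion and memory}

The spectral theorem and the relation $1-e^{-x}\asymp x/(1+x)$ give
\be
\langle g(1-K_t)g\rangle=\langle g(1-e^{-tH})g\rangle\asymp\inf_f\left\{\|g-f\|^2+t\,\cE(f)\right\}. \label{var}
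\ee
Set $t=\ell^\alpha$. Since $\|g-f\|^2=\|g-\bar f\|^2+\|f-\bar f\|^2$, inequality (\ref{key}) bounds (\ref{var}) from below by a constant times
\[
\inf_{\tilde g}\left\{\|g-\tilde g\|^2+\ell^2Q(\tilde g)\right\}\asymp\langle g(1-e^{-\ell^2G})g\rangle ,
\]
where $\tilde g$ ranges over functions of $s$. Applying (\ref{trial}) to $\tilde g$ gives the matching upper bound. For $g=s$ the left side of (\ref{var}) is $M(t)/2$, while $Q(s)\le1$ and $\Var\,s\asymp N^2$. Together with the gap of $G$, this proves (i).

Let $\Lambda(t)$ be the largest eigenvalue of $K_t^{(b)}$ on functions of zero mean. The quadratic form of $K_t^{(b)}$ is that of $K_t$, restricted to functions that are constant on clusters. By (i),
\be
\min(1,t^{2/\alpha}/N^2)\lesssim1-\Lambda(t)\lesssim(t^{2/\alpha}+b^2)/N^2 , \label{eig}
\ee
where the upper bound uses the trial function $b\lfloor s/b\rfloor$. Put $x=\Delta/N^\alpha$. If $x\to0$, we can choose $k$ with $x^{-2/\alpha}\ll k\ll x^{-1}$, because $\alpha>2$. Then $\Lambda(k\Delta)\to1$ while $\Lambda(\Delta)^k\to0$, and the norm in (\ref{CK}) is at least their difference. If $x\to\infty$, the variance bound in (\ref{holder}) shows that both matrices have norm at most $e^{-cx}$ on functions of zero mean. This proves (iii).

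\topic{Complete translocation}

By (\ref{holder}), $\|f\|^2\lesssim N^\alpha\cE(f)$ for functions that vanish at $s\in\{0,N\}$. The mean $\mathcal T$ of $t_*$, as a function of the initial configuration, is therefore the finite-energy solution of $H\mathcal T=1$ with these boundary values. We have $\cE(\mathcal T)=\langle\mathcal T\rangle\le\max_n\tau(n)$, while (\ref{holder}) with $n'=0$ gives $\tau(n)^2\lesssim N^\alpha\cE(\mathcal T)$. Hence $\max_n\tau(n)\lesssim N^\alpha$.

For the lower bound, take $\varphi_i$ as above with $\ell=\eta N$, and define
\[
\zeta=\frac1N\min\Big(\sum_{i<s}\varphi_i,\ \sum_{i>s}\varphi_i\Big).
\]
This function lies in $[0,1]$ and vanishes at $s\in\{0,N\}$. By (\ref{mass}), a small fixed $\eta$ ensures that $E_n\zeta\ge1/4-E_n\cN/N\ge1/8$ for $N/4\le n\le3N/4$. The estimates used for (\ref{trial}) give $\cE(\zeta)\lesssim N^{-\alpha}$.

Suppose that $0\le V\le1$ solves $HV=-\beta V$ on $0<s<N$, with $\beta\ge0$. In bilinear notation, $\cE(V,\zeta^2V)=-\beta\|\zeta V\|^2$. The difference $\cE(\zeta V)-\cE(V,\zeta^2V)$ equals $\cE(\zeta)$ with the gradient term weighted by $V^2$ and each jump weighted by the product of the values of $V$ at its two ends. These weights are at most $1$, so $f=\zeta V$ obeys
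\be
\cE(f)+\beta\|f\|^2\le\cE(\zeta)\lesssim N^{-\alpha},\qquad(\bar f_n-\bar f_{n'})^2\lesssim|n-n'|/N , \label{cacc}
\ee
with constants independent of $\beta$.

Take first for $V$ the mean of $e^{-\beta t_*}$. If $\bar f_n\ge1/16$ for some $n$, then $\bar f\ge1/32$ on $\gtrsim N$ sites, and $\|f\|^2\gtrsim1$. This contradicts (\ref{cacc}) when $\beta=CN^{-\alpha}$ with $C$ a large constant. For that $\beta$ and $N/4\le n\le3N/4$,
\[
\beta\tau(n)\ge E_n(1-V)\ge E_n\zeta-\bar f_n\ge1/16 ,
\]
which proves (ii).

Take next for $V$ the probability that $s(t_*)=N$, with $\beta=0$. The hypotheses of (iv) give $\bar f_n\le1/32$ and $\bar f_{n'}\ge1/8-1/32$. Then (\ref{cacc}) forces $|n-n'|\gtrsim N$, and the proof is complete.

\section{Conclusions}

For the swollen Gaussian chain, both CKK exponents are exact and the translocation coordinate is not Markovian. The three observations on which Ref.~\cite{mm} rests do not extend to large $N$ in this model: (i) the memory time is of order $\tau$; (ii) $M(t)$ has no extended linear regime; and (iii) $P(N,n)$ varies over a range of $n$ of order $N$. By contrast, the Markov chain of Refs.~\cite{mm,mm0} has $P(N,n+1)-P(N,n)\propto\binom{N-1}{n}^{\delta+2\nu-1}$, with $\delta=0.88$ in Ref.~\cite{mm}. At fixed cluster size this is a step of width $O(\sqrt N)$.

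The theorem also suggests why a Markov description fits short chains well. Before saturation $M(t)/t\asymp t^{-(2\nu-1)/(2\nu+1)}$. For $\nu=0.588$ the exponent is $0.081$, and such a power falls by only $17\%$ per decade. As for the free-energy question raised in Ref.~\cite{mm}, Eq.~(\ref{main}) shows that the equilibrium profile already gives the two-time statistics, up to constants, once $t$ is replaced by $t^{2/\alpha}$. A clock of this form was proposed phenomenologically in Ref.~\cite{dubb11}.

The model has the Flory exponent, Rouse friction, impenetrable membrane and entropic barrier invoked in Refs.~\cite{pbb,dubb07}. These ingredients therefore do not imply the exponents $2+\nu$ or $2\nu+2-\gamma_1$. The scaling argument of Ref.~\cite{pbb} gives a lower bound $(1+\nu)/\alpha$ on the memory exponent, and equality is then assumed. Here the subdiffusion exponent is strictly larger.

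We have not proved the full theorem for a strictly self-avoiding chain. For that case we have (\ref{general}) and, given the mass-radius law, (\ref{sub}) and (\ref{lag}). Section III, however, uses the Gaussian model only through the finite variance of bonds near the pore and the estimates (\ref{pi}), (\ref{mass}), (\ref{block}) and (\ref{chi}). The theorem therefore holds for any chain with the dynamics (\ref{form}) that satisfies them. All of these concern chains held at fixed $s$, so they can be tested without following a single translocation event.

\end{document}
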